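\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dl}{\ensuremath{\mathsf{d}\ell\mathsf{PCF_V}}}
\newcommand{\PCF}{\ensuremath{\mathsf{PCF}}}
\newcommand{\CEK}{\ensuremath{\mathsf{CEK}}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\ep}{\mathcal{E}}
\newcommand{\nb}[1]{\underline{#1}}
\newcommand{\suc}{\mathtt{s}}
\newcommand{\pre}{\mathtt{p}}
\newcommand{\fix}{\mathtt{fix}\,}
\newcommand{\ifz}[3]{\mathtt{ifz}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\clo}[2]{\langle #1;#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fc}[2]{\bigtriangleup_b^{#1,#2}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\ch}{\mathrm{child}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vw}{\mathsf{w}}
\newcommand{\vf}{\mathsf{f}}
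\newcommand{\cl}{\mathsf{cl}}
\newcommand{\sfun}{\mathsf{fun}}
\newcommand{\sarg}{\mathsf{arg}}
\newcommand{\sfork}{\mathsf{fork}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Prem}{\operatorname{Prem}}

\title{Linear Dependent Types,\\ Read off the Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Petit's type system \dl\ is sound and relatively complete for the
results and the running times of call-by-value \PCF\ programs. In this work, we
give a simpler proof of this theorem, for the same rules and with the same
bounds. For completeness, we write the type derivation down directly: index
terms denote instants of the machine's run, and the type of a function lists the
instants at which it will be called. One induction on the term covers both
programs and functions. Soundness follows from a realisability argument. No type
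derivation is ever transformed, and no type system for machine states is needed.
\end{abstract}

\section{Introduction}

Most type systems for complexity analysis reject many programs that do meet the
intended bound. Linear dependent types, introduced by Dal Lago and
Gaboardi~\cite{DLG} on the basis of bounded linear logic~\cite{GSS}, are an
exception. Given an oracle for inequalities between first-order terms, they can
describe the result and the cost of every terminating program, in the manner of
Cook's theorem for Hoare logic~\cite{Cook}.

Dal Lago and Petit~\cite{DLP} obtained such a result for call-by-value
evaluation on the \CEK\ machine~\cite{FF}. Their proof extends their system \dl\
to closures, stacks and processes, and then carries a type derivation along the
run, once in each direction:
\begin{itemize}
\item \textbf{Soundness} goes forwards, by weighted subject reduction. Since
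  values are shared, their derivations must be \emph{split}, in a binary and in
  a parametric form. This rests in turn on strengthening and index substitution
  for derivations.
\item \textbf{Completeness} goes backwards, by weighted subject expansion. Now
  derivations must be \emph{joined}, again in two forms. For a function one gets
  a derivation for each input, and a \emph{uniformisation} result has to merge
  these infinitely many derivations into one.
\end{itemize}
Each operation rebuilds a derivation containing symbolic indices, and at a
fixpoint this means renumbering a forest of recursive calls.

In this work, we show that all these operations can be avoided. We prove the
three statements that make up the main result of~\cite{DLP}: intensional
soundness (Theorem~\ref{thm:sound}), completeness for programs
(Theorem~\ref{thm:prog}) and completeness for functions (Theorem~\ref{thm:fun}).
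Our proofs assume no result from the literature on the system.

The main novelty is the proof of completeness. We attach to each instant of a
run some lists of later instants, and show that a single scheme of judgements,
built from these lists, fits every typing rule. The lists are computable from
the input, so the derivation is uniform from the start. The weight it assigns is
exactly the number of function calls.

Several ingredients come from earlier work. Our soundness proof is an elementary
call-by-value instance of quantitative realisability~\cite{HS}. Brunel and
Gaboardi~\cite{BG} used that method for the call-by-name system, and the logical
relation of Rajani et al.~\cite{RGGH} pairs values with numerical potentials, as
ours does. Lemma~\ref{lem:size} is the size argument of~\cite{DLP}. That machine
steps match the rules of a quantitative type derivation goes back to de
Carvalho~\cite{dC}; see~\cite{ADV,CDV} for later versions, including types built
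from sequences. Type inference for \dl~\cite{GoT} also decorates a \PCF\
derivation in one pass, but it generates an equational program together with
proof obligations that remain to be discharged. Finally, Wuttke's
thesis~\cite{W}, which we cite from memory, streamlines and mechanises the proofs
of~\cite{DLP} and relates precise typings to exact costs. To our knowledge it
still goes through splitting, joining and subject expansion.

\section{Types from Runs, Intuitively}

Consider the program
\[
(\lambda x.\,x\,(x\,\nb0))\ (\lambda y.\,\suc(y)).
\]
The machine evaluates it in $17$ steps and performs three calls. At time $2$ it
binds $x$ to $\lambda y.\suc(y)$. It then calls this function at time $9$, on
$0$, and at time $13$, on $1$. The type that $\lambda y.\suc(y)$ needs in \dl\ is
\[
[a<2]\cdot(\Nat[1-a]\multimap\Nat[2-a]),
\]
which describes two copies, one mapping $1$ to $2$ and one mapping $0$ to $1$.
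This type is determined by the list of times $[13,9]$: its $a$-th component
records the argument and the result of the $a$-th call in the list. If an
argument or a result is itself a function, it has a list of its own, and so on
down the simple type. We call these \emph{use lists}.

The list $[13,9]$ is not chronological. Sums of types in \dl\ are not
commutative, and the rule for an application puts the uses made through its left
subterm first. We therefore \emph{define} use lists by concatenating in the order
which the rules prescribe. The definition at a given time refers only to later
times, so it is a plain backward recursion on a finite run.

A subterm may be evaluated many times, whereas it is typed only once. We
therefore type it at a \emph{symbolic} time, an index term $E$. If $E$ is a time
at which the machine meets $\lambda y.s$, then $s$ is typed at the time ``one
step after the $a$-th call in the use list of $E$'', where $a$ is the index
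variable introduced by the abstraction rule. The input of a function is just one
more index variable. Code that is never run needs no special treatment, since it
is typed under unsatisfiable constraints.

\section{\dl, Formally}

This section recalls the definitions of~\cite{DLP}.

\subsection{Index Terms}\label{sec:index}

Index terms are given by
\[
I,J,K::=a\mid f(I_1,\dots,I_n)\mid\textstyle\sum_{a<I}J\mid\fc{J}{K}I .
\]
A fixed equational program $\ep$ interprets the symbols $f$ as partial functions
on $\mathbb N$. They include $0$, $1$, $+$ and truncated subtraction. We call
$\ep$ \emph{universal} if every partial recursive function is denoted by an index
term. The value $\sem I_\rho$ of $I$ under an assignment $\rho$ may be undefined.

The \emph{forest cardinality} $\fc JKI$, which binds $b$ in $I$, is the number of
nodes of the ordered forest with $K$ trees whose nodes are numbered in pre-order
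from $J$, and in which node $b$ has $I$ children. It is undefined if there is no
such finite forest. Hence, in a finite forest numbered from $0$, the $a$-th root
and the $a$-th child of node $b$ (counting from $0$) have the numbers
\[
\rt(a)=\fc0aI,\qquad\qquad\ch(b,a)=\bigl(\fc{b+1}aI\bigr)+b+1 .
\]

A constraint $I\le J$ is true under $\rho$ if both sides are defined and the
inequality holds. For a set $\Phi$ of constraints, $\Phi\vDash I\le J$ means that
$I\le J$ is true whenever $\Phi$ is. Judgements in~\cite{DLP} also display $\ep$
and the set of index variables in scope. We leave both implicit, and a variable
$a$ introduced by writing $\Phi,a<I$ is always fresh.

\subsection{Programs}

Terms are given by
\[
t,u,s::=x\mid\nb n\mid\lambda x.t\mid\fix x.t\mid t\,u\mid\suc(t)\mid\pre(t)
\mid\ifz tus ,
\]
and the \emph{values} are the numerals, abstractions and fixpoints. We take the
bound variables of a term to be pairwise distinct. The size $|t|$ is $2$ plus the
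sizes of the immediate subterms of $t$. The multiplicative size $\|t\|\le|t|$ is
defined in the same way, except that it is $0$ on values.

\PCF\ types are $\alpha,\beta::=\Nat\mid\alpha\Rightarrow\beta$, and $\gamma$
ranges over arrow types. As in~\cite[Section~5.4]{DLP}, \PCF\ judgements
$\Xi\vdash_\PCF t:\alpha$ are derived by the rules below with all indices erased.
These are the usual rules, with fixpoints at arrow types.

\subsection{The Type System}

Linear types are $A,B::=\sigma\multimap\tau$, and modal types are
$\sigma,\tau::=\Nat[I,J]\mid[a<I]\cdot A$. We write $\Nat[I]$ for $\Nat[I,I]$.
Sums of modal types are defined only in the following cases:
\begin{align*}
[b<I]\cdot A\{b/e\}\ \uplus\ [b<J]\cdot A\{I+b/e\}&=[e<I+J]\cdot A,\\
\textstyle\sum_{a<I}\,[b<J]\cdot A\{b+\sum_{d<a}J\{d/a\}/e\}
  &=\textstyle[e<\sum_{a<I}J]\cdot A,\\
\textstyle\Nat[K,L]\uplus\Nat[K,L]\ =\ \sum_{a<I}\Nat[K,L]&=\Nat[K,L],
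\end{align*}
where the variables bound on the left are not free in $A$, $K$ or $L$. Contexts
assign modal types to variables. Sums and subtyping extend to them pointwise, and
a variable declared in only one of $\Gamma,\Delta$ keeps its type in
$\Gamma\uplus\Delta$. Figure~\ref{fig:rules} gives the rules for subtyping and
for judgements $\Phi;\Gamma\vdash_Kt:\tau$, in which $K$ is called the
\emph{weight}.\footnote{In one proof of~\cite{DLP}, rule (Fix) is used with
$\Phi\vDash H\ge\fc0KI$ in place of equality. Our proofs cover that variant as
well: in Proposition~\ref{prop:real} the surplus credit is discarded.}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.96\textwidth}\small
\begin{gather*}
\frac{\Phi\vDash K\le I\quad\Phi\vDash J\le H}
     {\Phi\vdash\Nat[I,J]\sqsubseteq\Nat[K,H]}
\qquad
\frac{\Phi\vdash\sigma'\sqsubseteq\sigma\quad\Phi\vdash\tau\sqsubseteq\tau'}
     {\Phi\vdash\sigma\multimap\tau\sqsubseteq\sigma'\multimap\tau'}
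\qquad
\frac{\Phi,a<J\vdash A\sqsubseteq B\quad\Phi\vDash J\le I}
     {\Phi\vdash[a<I]\cdot A\sqsubseteq[a<J]\cdot B}
\\[8pt]
\frac{}{\Phi;\Gamma,x:\sigma\vdash_0x:\sigma}\,(\mathrm{Ax})
\qquad
\frac{\Phi;\Gamma\vdash_It:\sigma\quad\Phi\vdash\Delta\sqsubseteq\Gamma\quad
      \Phi\vdash\sigma\sqsubseteq\tau\quad\Phi\vDash I\le J}
     {\Phi;\Delta\vdash_Jt:\tau}\,(\mathrm{Subs})
\\[6pt]
\frac{}{\Phi;\Gamma\vdash_0\nb n:\Nat[n]}\,(n)
\quad
\frac{\Phi;\Gamma\vdash_Kt:\Nat[I,J]}
     {\Phi;\Gamma\vdash_K\suc(t):\Nat[I+1,J+1]}\,(s)
\quad
\frac{\Phi;\Gamma\vdash_Kt:\Nat[I,J]}
     {\Phi;\Gamma\vdash_K\pre(t):\Nat[I-1,J-1]}\,(p)
\\[6pt]
\frac{\Phi,a<I;\Gamma,x:\sigma\vdash_Kt:\tau}
     {\Phi;\sum_{a<I}\Gamma\vdash_{I+\sum_{a<I}K}
      \lambda x.t:[a<I]\cdot(\sigma\multimap\tau)}\,(\multimap)
\\[6pt]
\frac{\Phi;\Gamma\vdash_Kt:[a<1]\cdot(\sigma\multimap\tau)\qquad
      \Phi;\Delta\vdash_Hu:\sigma\{0/a\}}
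     {\Phi;\Gamma\uplus\Delta\vdash_{K+H}t\,u:\tau\{0/a\}}\,(\mathrm{App})
\\[6pt]
\frac{\Phi;\Gamma\vdash_Kt:\Nat[I,J]\qquad
      \Phi,I\le0;\Delta\vdash_Hu:\tau\qquad
      \Phi,J\ge1;\Delta\vdash_Hs:\tau}
     {\Phi;\Gamma\uplus\Delta\vdash_{K+H}\ifz tus:\tau}\,(\mathrm{If})
\\[6pt]
\frac{\begin{array}{c}
      \Phi,b<H;\Gamma,x:[a<I]\cdot A\vdash_Jt:[a<1]\cdot B\\
      \Phi,b<H,a<I\vdash B\{0/a\}\{\ch(b,a)/b\}\sqsubseteq A
      \end{array}}
     {\Phi;\sum_{b<H}\Gamma\vdash_{H+\sum_{b<H}J}
      \fix x.t:[a<K]\cdot B\{0/a\}\{\rt(a)/b\}}\,(\mathrm{Fix})
\qquad H=\fc0KI
\end{gather*}
\end{minipage}}
\caption{Subtyping and typing in \dl.}\label{fig:rules}
\end{figure}

\subsection{The Abstract Machine}

A \emph{closure} $\cl=\clo t\xi$ pairs a term with an environment $\xi$, which
maps variables to value closures $\vv,\vw,\vf$, that is, to closures whose term
is a value. A \emph{process} $\cl\star\pi$ pairs a closure with a stack. Stacks
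are built from the empty stack $\diamond$ by the frames that appear in the
following transitions:
\[
\begin{array}{r@{\ \succ\ }l@{\qquad}r@{\ \succ\ }l}
\clo x\xi\star\pi&\xi(x)\star\pi&
\vv\star\sarg(\cl,\pi)&\cl\star\sfun(\vv,\pi)\\
\clo{t\,u}\xi\star\pi&\clo t\xi\star\sarg(\clo u\xi,\pi)&
\clo{\nb n}\xi\star\mathsf s(\pi)&\clo{\nb{n+1}}\emptyset\star\pi\\
\clo{\suc(t)}\xi\star\pi&\clo t\xi\star\mathsf s(\pi)&
\clo{\nb n}\xi\star\mathsf p(\pi)&\clo{\nb{n-1}}\emptyset\star\pi\\
\clo{\pre(t)}\xi\star\pi&\clo t\xi\star\mathsf p(\pi)&
\clo{\nb0}{\xi'}\star\sfork(u,s,\xi,\pi)&\clo u\xi\star\pi\\
\clo{\ifz tus}\xi\star\pi&\clo t\xi\star\sfork(u,s,\xi,\pi)&
\clo{\nb{n+1}}{\xi'}\star\sfork(u,s,\xi,\pi)&\clo s\xi\star\pi
\end{array}
\]
There are two more transitions, which we name \emph{calls}:
\begin{align*}
\vw\star\sfun(\vf,\pi)&\succ\clo t{(x\mapsto\vw)\cdot\xi}\star\pi
  &&\text{if }\vf=\clo{\lambda x.t}\xi,\\
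\vw\star\sfun(\vf,\pi)&\succ\clo t{(x\mapsto\vf)\cdot\xi}\star\sarg(\vw,\pi)
  &&\text{if }\vf=\clo{\fix x.t}\xi.
\end{align*}
The \emph{run} of a closed term $t$ starts from $\clo t\emptyset\star\diamond$.
We write $t\Downarrow^k\nb m$ if it reaches some $\clo{\nb m}\xi\star\diamond$ in
$k$ steps. Every term in the run is a numeral or a subterm of $t$. Since bound
variables are distinct, a call never rebinds a variable of $\xi$.

\begin{lemma}[Steps and Calls]\label{lem:size}
If $t\Downarrow^k\nb m$ with $h$ calls, then $k\le|t|\cdot(h+1)$.
\end{lemma}
\begin{proof}
Measure $\clo u\xi\star\pi$ by $\|u\|$ plus a contribution from each frame of
$\pi$. A $\sfun$ frame contributes $0$. Any other frame contributes $1$ plus the
multiplicative sizes of its terms, ignoring environments. Each step other than a
call lowers the measure. A call entering a body $u$ raises it by at most
$\|u\|+1\le|t|-1$. Thus $0\le|t|-(k-h)+h(|t|-1)$.
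\end{proof}

\section{The Metatheory of \dl}

\subsection{Intensional Soundness}

The goal of this subsection is the following.

\begin{theorem}[Intensional Soundness]\label{thm:sound}
Let $\vdash_Ht:\Nat[I,J]$, where $\sem H$ is defined. Then $t\Downarrow^k\nb m$
with $k\le|t|\cdot(\sem H+1)$ and $\sem I\le m\le\sem J$. Moreover, the run
contains at most $\sem H$ calls.
\end{theorem}

That $\sem H$ is defined is implicit in~\cite{DLP}, whose bound mentions this
number. We assume nothing about the other index terms in the derivation.

We interpret types by pairs of a value closure and a \emph{credit}
$p\in\mathbb N$, which pays for future calls. The relation $\Vdash_\rho$ is
defined by induction on types:
\begin{itemize}
\item $(\vv,p)\Vdash_\rho\Nat[I,J]$ if $\vv=\clo{\nb m}\xi$ and $I\le m\le J$ is
  true under $\rho$.
\item $(\vv,p)\Vdash_\rho[a<I]\cdot A$ if $\sem I_\rho$ is defined and there are
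  credits $p_i$, for $i<\sem I_\rho$, with sum at most $p$, such that
  $(\vv,p_i)\Vdash_{\rho[a\mapsto i]}A$.
\item $(\vv,p)\Vdash_\rho\sigma\multimap\tau$ if
  $(\vw\star\sfun(\vv,\diamond),\,p+q)\Vdash_\rho\tau$ whenever
  $(\vw,q)\Vdash_\rho\sigma$.
\item For a process $P$, we put $(P,p)\Vdash_\rho\tau$ if
  $P\succ^*\vv\star\diamond$ with $h\le p$ calls and $(\vv,p-h)\Vdash_\rho\tau$.
\end{itemize}
For environments, $(\xi,p)\Vdash_\rho\Gamma$ means that there are credits $p_x$,
with sum at most $p$, such that $(\xi(x),p_x)\Vdash_\rho\Gamma(x)$ for all
$x\in\dom\Gamma$. All these relations are preserved when $p$ grows. They depend
only on the values of index terms, so realising $A\{I/a\}$ under $\rho$ is the
same as realising $A$ under $\rho[a\mapsto\sem I_\rho]$, if $\sem I_\rho$ is
defined.

\begin{lemma}[Credits]\label{lem:credit}
Let $\rho$ satisfy $\Phi$.
\begin{enumerate}
\item If $\Phi\vdash\sigma\sqsubseteq\tau$, every realiser of $\sigma$ under
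  $\rho$ realises $\tau$. The same holds for linear types and for contexts.
\item If $(\xi,p)\Vdash_\rho\Gamma_1\uplus\Gamma_2$, then
  $(\xi,p_i)\Vdash_\rho\Gamma_i$ for some $p_1+p_2\le p$.
\item If $(\xi,p)\Vdash_\rho\sum_{a<I}\Gamma$ and $\sem I_\rho=n$, then
  $(\xi,p_i)\Vdash_{\rho[a\mapsto i]}\Gamma$ for some $p_0+\dots+p_{n-1}\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is an induction on subtyping, whose rules respectively enlarge an
interval, use the variance of $\multimap$, and forget some of the $p_i$. For
points 2 and 3, treat each variable separately. A variable of type $\Nat$ needs
no credit. Otherwise the sum has the form $[e<L]\cdot A$, and we have one credit
for each $e<L$. The summands are consecutive blocks of these instances of $A$,
and we give each summand the credits of its block.
\end{proof}

\begin{proposition}[Realisability]\label{prop:real}
Let $\Phi;\Gamma\vdash_Kt:\tau$. If $\rho$ satisfies $\Phi$, $\sem K_\rho$ is
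defined and $(\xi,p)\Vdash_\rho\Gamma$, then
$(\clo t\xi\star\diamond,\ p+\sem K_\rho)\Vdash_\rho\tau$.
\end{proposition}
\begin{proof}
We use induction on the derivation, with the notation of
Figure~\ref{fig:rules}. In each rule, the weights of the premises are defined
wherever we use them, because the weight of the conclusion is. Note also that a
sequence of transitions remains valid when $\diamond$ is replaced by any stack.
Rules (Ax), $(n)$, $(s)$ and $(p)$ are then immediate, and (Subs) is
Lemma~\ref{lem:credit}(1).

\emph{Rules (App) and (If).} Divide $p$ into $p_1$ and $p_2$ by
Lemma~\ref{lem:credit}(2). For (App), the induction hypotheses say that
$\clo t\xi$ and $\clo u\xi$ evaluate, with $h_1$ and $h_2$ calls, to some $\vf$
and $\vw$ that realise their types with credits $p_1+\sem K_\rho-h_1$ and
$p_2+\sem H_\rho-h_2$. So $\clo{t\,u}\xi\star\diamond$ reaches
$\vw\star\sfun(\vf,\diamond)$ with $h_1+h_2$ calls, and the clause for
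$\multimap$ concludes. For (If), the test evaluates, within credit
$p_1+\sem K_\rho$, to a numeral $\nb m$ with $I\le m\le J$. Then $\rho$ satisfies
$I\le0$ if $m=0$, and $J\ge1$ otherwise. So the induction hypothesis applies,
with $p_2$, to the branch that the machine takes.

\emph{Rule $(\multimap)$.} Let $\vf=\clo{\lambda x.t}\xi$ and
$\rho_i=\rho[a\mapsto i]$, and take credits $p_i$ from
Lemma~\ref{lem:credit}(3). Let $(\vw,q)\Vdash_{\rho_i}\sigma$. One call leads
from $\vw\star\sfun(\vf,\diamond)$ to
$\clo t{(x\mapsto\vw)\cdot\xi}\star\diamond$, which by induction realises $\tau$
with credit $p_i+q+\sem K_{\rho_i}$. Hence
$(\vf,1+\sem K_{\rho_i}+p_i)\Vdash_{\rho_i}\sigma\multimap\tau$. These credits
add up to at most $p$ plus the weight of the conclusion.

\emph{Rule (Fix).} Let $\vf=\clo{\fix x.t}\xi$ and $\rho_j=\rho[b\mapsto j]$. As
$\sem H_\rho$ is defined, $K$ and $I$ describe a finite forest.
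Lemma~\ref{lem:credit}(3) gives a credit $p_j$ to each node $j$. Let $q_j$ be the
sum of $1+\sem J_{\rho_l}+p_l$ over the nodes $l$ of the subtree rooted at $j$.
We show, from the leaves to the roots, that
\[
(\vf,q_j)\Vdash_{\rho_j}B\{0/a\}.
\]
By this claim for the children of $j$ and by the second premise, $\vf$ realises
$[a<I]\cdot A$ under $\rho_j$ with the sum of the children's credits. By the
induction hypothesis for the first premise, $\clo t{(x\mapsto\vf)\cdot\xi}$ then
evaluates, with $h$ calls, to some $\vv$ such that
$(\vv,q_j-1-h)\Vdash_{\rho_j}B\{0/a\}$. For every $\vw$, the process
$\vw\star\sfun(\vf,\diamond)$ reaches $\vw\star\sfun(\vv,\diamond)$ with $1+h$
calls, and the claim follows. The claim at the roots gives the conclusion, since
their credits add up to at most $p$ plus its weight.
\end{proof}

For Theorem~\ref{thm:sound}, take $\xi=\emptyset$ and $p=0$ in
Proposition~\ref{prop:real}, and apply Lemma~\ref{lem:size}.

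\subsection{Use Lists}\label{sec:uses}

No types occur in this subsection. Fix a closed term whose run
$P_0\succ\dots\succ P_k$ ends with a numeral on the empty stack. A \emph{time} is
a number $i\le k$, and we write $P_i=\cl_i\star\pi_i$ and
$\cl_i=\clo{t_i}{\xi_i}$.

\paragraph{Return Times}
Let $\bar\imath$ be the first time $j\ge i$ at which $t_j$ is a value and
$\pi_j=\pi_i$. It exists, because a frame is removed or replaced only when it
faces a value, and the run ends with a value on the empty stack. Until then,
$\pi_i$ stays at the bottom of the stack. Put
\[
\vv_i=\cl_{\bar\imath},\qquad\qquad i'=\overline{i+1}+1 .
\]
So $\vv_i$ is the value of $\cl_i$, and $i'$ is the time just after the
evaluation of $\cl_{i+1}$ has returned. If $P_c=\vw\star\sfun(\vf,\pi)$, we say
that the time $c$ is a \emph{call of $\vf$}. Its argument is $\vv_c=\vw$. Its
result appears at time $\hat c$, the first time after $c$ with a value on the
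stack $\pi$. Since the run does not get stuck, numerals are never called, and the
transitions give the following facts.
\begin{enumerate}
\item[(R1)] If $t_i=x$, then $\vv_i=\xi_i(x)$.
\item[(R2)] If $t_i$ is $\suc(s)$ or $\pre(s)$, then $\cl_{i+1}=\clo s{\xi_i}$,
  $\bar\imath=i'$, and $\vv_i$ is the successor or the predecessor of the numeral
  $\vv_{i+1}$.
\item[(R3)] If $t_i=\ifz s{s_0}{s_1}$, then $\cl_{i+1}=\clo s{\xi_i}$ and
  $\bar\imath=\overline{i'}$. Moreover $\cl_{i'}$ is $\clo{s_0}{\xi_i}$ if the
  numeral $\vv_{i+1}$ is zero, and $\clo{s_1}{\xi_i}$ otherwise.
\item[(R4)] If $t_i=s_0\,s_1$, then $\cl_{i+1}=\clo{s_0}{\xi_i}$ and
  $\cl_{i'}=\clo{s_1}{\xi_i}$, and $c=\overline{i'}$ is a call of $\vv_{i+1}$
  with $\hat c=\bar\imath$.
\item[(R5)] If $c$ is a call of $\clo{\lambda y.s}\xi$, then
  $\cl_{c+1}=\clo s{(y\mapsto\vv_c)\cdot\xi}$ and $\hat c=\overline{c+1}$.
\item[(R6)] If $c$ is a call of $\vf=\clo{\fix y.s}\xi$, then
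  $\cl_{c+1}=\clo s{(y\mapsto\vf)\cdot\xi}$, and $c'$ is a call of $\vv_{c+1}$
  with $\vv_{c'}=\vv_c$ and $\widehat{c'}=\hat c$.
\end{enumerate}

\paragraph{The Lists}
We define a list $U(i)$ of uses of the value $\vv_i$ and, for $x\in\dom\xi_i$, a
list $U(i,x)$ of uses of $\xi_i(x)$. The definition is by downward recursion on
$i$, in three steps. First, with $j=\bar\imath$,
\[
U(i)=\begin{cases}
[\,\overline{j+1}\,]&\text{if the top frame of $\pi_j$ is an $\sarg$ frame},\\
U(j+1,y)&\text{if $j$ is a call of some $\clo{\lambda y.s}\xi$},\\
U(j')&\text{if $j$ is a call of some $\clo{\fix y.s}\xi$},\\
[\,]&\text{otherwise}.
\end{cases}
\]
Thus $U(i)$ depends only on $\bar\imath$. We add three instances of this
definition to the facts above:
\[
\text{(R4)}\ \ U(i+1)=[c];\qquad
\text{(R5)}\ \ U(c)=U(c+1,y);\qquad
\text{(R6)}\ \ U(c+1)=[c'],\ \ U(c)=U(c').
\]
Second, we list the times that will serve as premises when $t_i$ is typed:
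\[
\Prem(i)=\begin{cases}
[\,]&\text{if $t_i$ is a variable or a numeral},\\
[\,i+1\,]&\text{if $t_i$ is a successor or a predecessor},\\
[\,i+1,\ i'\,]&\text{if $t_i$ is a conditional or an application},\\
[\,c+1\mid c\in F(i)\,]&\text{if $t_i$ is $\lambda y.s$ or $\fix y.s$}.
\end{cases}
\]
For an abstraction, $F(i)=U(i)$. For a fixpoint, consider the ordered forest
whose roots are labelled by the list $U(i)$, and in which the children of a node
labelled $c$ are labelled by $U(c+1,y)$. Then $F(i)$ lists its labels in
pre-order. Third,
\begin{equation}\label{eq:concat}
U(i,x)=\begin{cases}
U(i)&\text{if }t_i=x,\\
\text{the concatenation of the $U(j,x)$ for $j\in\Prem(i)$, in order}
  &\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}[Uses]\label{lem:uses}
These lists are well defined and finite, and contain only times later than $i$.
The members of $U(i)$ and $F(i)$ are calls of $\vv_i$, and those of $U(i,x)$ are
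calls of $\xi_i(x)$. For $j\in\Prem(i)$, the environment $\xi_j$ extends $\xi_i$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. In the first case of the definition of $U(i)$,
step $j$ stores $\vv_i$ in a $\sfun$ frame, which faces a value at time
$\overline{j+1}$. In the next two cases the induction hypothesis applies, since
$\xi_{j+1}(y)=\vv_i$ by (R5), and $\vv_{j'}=\vv_i$ by (R6), respectively.

If $t_i$ is an abstraction or a fixpoint, then $\vv_i=\cl_i$. For a fixpoint,
every call $c>i$ of $\cl_i$ has $\xi_{c+1}(y)=\cl_i$, so the children of $c$ are
calls of $\cl_i$ later than $c$. The forest is therefore finite and consists of
calls of $\cl_i$. The claim on $\Prem(i)$ now follows from (R2)--(R6), and the
claim on $U(i,x)$ from (R1) and the induction hypothesis.
\end{proof}

\paragraph{The Weight}
Following the typing rules, define
\begin{equation}\label{eq:weight}
W(i)=\sum_{j\in\Prem(i)}W(j)\ +\
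\begin{cases}
|F(i)|&\text{if $t_i$ is an abstraction or a fixpoint},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We compute $W(0)$ by the potential method of amortised analysis~\cite{Tarjan}.

\begin{lemma}[Counting]\label{lem:count}
$W(0)$ is the number of calls in the run.
\end{lemma}
\begin{proof}
Let $N(i)$ be the number of calls in the interval $[i,\bar\imath)$ and, for a
call $c$, let $M(c)$ be the number of calls in $[c,\hat c)$. Define integers
$\kappa(c)$ by downward recursion, writing $\kappa L$ for the sum of $\kappa$
over a list $L$:
\[
\kappa(c)=M(c)+\kappa U(\hat c)-\kappa U(c).
\]
Put $Z(i)=W(i)+\sum_{x\in\dom\xi_i}\kappa U(i,x)$. We prove by downward induction
that
\[
Z(i)=N(i)+\kappa U(i).
\]
At $i=0$ this is the lemma, because $\xi_0$ and $U(0)$ are empty. Note that
$U(i)$ is empty whenever $\vv_i$ is a numeral, by Lemma~\ref{lem:uses}.

If $t_i$ is a variable or a numeral, both sides are $\kappa U(i)$.

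In cases (R2)--(R4), equations \eqref{eq:concat} and \eqref{eq:weight} show that
$Z(i)$ is the sum of the numbers $Z(j)=N(j)+\kappa U(j)$ for $j\in\Prem(i)$. In
(R2) this is $N(i+1)=N(i)$, and $U(i)$ is empty. In (R3) it is
$N(i+1)+N(i')+\kappa U(i')=N(i)+\kappa U(i)$. In (R4) it is
\[
N(i+1)+\kappa(c)+N(i')+\kappa U(c)
=N(i+1)+N(i')+M(c)+\kappa U(\hat c)=N(i)+\kappa U(i).
\]

If $t_i$ is $\lambda y.s$ or $\fix y.s$, then $N(i)=0$, and each premise has one
more variable, $y$, in its environment. The induction hypothesis gives
\[
Z(i)=\sum_{c\in F(i)}\bigl(1+N(c+1)+\kappa U(c+1)-\kappa U(c+1,y)\bigr).
\]
For an abstraction, the summand is $\kappa(c)$ by (R5), and $F(i)=U(i)$. For a
fixpoint, (R6) gives $M(c)=1+N(c+1)+M(c')$, and so
$\kappa(c)=1+N(c+1)+\kappa(c')$. As $U(c+1)=[c']$, the summand is $\kappa(c)$
minus the sum of $\kappa$ over the children of $c$. Everything cancels except the
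roots, which leave $\kappa U(i)$.
\end{proof}

\subsection{Relative Completeness}\label{sec:complete}

Assume that $\ep$ is universal. We consider either the run of a single program,
or the runs of $t\,\nb n$ for all $n$, each of which is assumed to end with a
numeral. In the second case, everything in Section~\ref{sec:uses} has $n$ as an
extra parameter. In index terms we fill this parameter with a reserved variable
$z$ and leave it implicit. Under an assignment $\rho$, times thus refer to the
run on input $\rho(z)$.

\paragraph{The Types of a Run}
Let $\nu(i)$ and $\nu(i,x)$ be the numbers held by $\vv_i$ and $\xi_i(x)$, when
these are numerals. Code finite lists by numbers, and write $|L|$ for the length
of $L$ and $L_a$ for its $a$-th entry. These two operations are computable. So
are
\[
i',\quad\hat c,\quad\nu(i),\quad\nu(i,x),\quad U(i),\quad U(i,x),\quad F(i),
\quad W(i)
\]
for each variable $x$, since one can first compute the whole run. Give all these
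functions the value $0$ where they have not been defined, which is a decidable
condition. They are then total recursive, hence denoted by index terms, for which
we keep the same notation. This is our only use of universality.

For index terms $E$ and $C$, define by induction on \PCF\ types, with $a$ fresh:
\begin{align*}
T_\Nat(E)&=\Nat[\nu(E)],&
T_\gamma(E)&=[a<|U(E)|]\cdot A_\gamma(U(E)_a),\\
T_\Nat(E,x)&=\Nat[\nu(E,x)],&
T_\gamma(E,x)&=[a<|U(E,x)|]\cdot A_\gamma(U(E,x)_a),\\
&&A_{\alpha\Rightarrow\beta}(C)&=T_\alpha(C)\multimap T_\beta(\hat C).
\end{align*}
For a \PCF\ context $\Xi$, let $\Xi(E)$ assign $T_\alpha(E,x)$ to each $x:\alpha$
in $\Xi$. We say that $E$ \emph{locates} $(\Xi,u)$ under $\Phi$ if, under every
assignment satisfying $\Phi$, it denotes a time $i$ with $t_i=u$ and
$\dom\xi_i=\dom\Xi$.

We write $\sigma\equiv\tau$ under $\Phi$ if the two types have the same shape,
and corresponding index terms are defined and equal whenever $\Phi$ and the
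enclosing bounds $a<I$ hold. By induction on the shape, each is then a subtype of
the other. Hence (Subs) can replace types and contexts by equivalent ones, and
weights by equal ones. We use it tacitly, and only in this way. Observe that
$T_\alpha(E)$ depends, up to $\equiv$, only on the values of $\nu(E)$ and $U(E)$,
and therefore only on the return time of $E$.

Sums of types are defined only for summands of a particular syntactic form. The
next lemma puts our contexts in that form.

\begin{lemma}[Sums]\label{lem:sums}
Let $E$ locate $(\Xi,u)$ under $\Phi$.
\begin{enumerate}
\item If $u$ is a conditional or an application, there are
  $\Gamma\equiv\Xi(E+1)$ and $\Delta\equiv\Xi(E')$ with
  $\Gamma\uplus\Delta\equiv\Xi(E)$, all under $\Phi$.
\item If $u$ is an abstraction or a fixpoint and $\Phi\vDash I=|F(E)|$, there is
  $\Gamma$ with $\Gamma\equiv\Xi(F(E)_a+1)$ under $\Phi,a<I$ and
  $\sum_{a<I}\Gamma\equiv\Xi(E)$ under $\Phi$.
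\end{enumerate}
\end{lemma}
\begin{proof}
Give a variable $x:\Nat$ the type $\Nat[\nu(E,x)]$ throughout. This is correct
because the environments of the premises extend that of $E$. For $x:\gamma$, let
$A=A_\gamma(U(E,x)_e)$, so that $T_\gamma(E,x)=[e<|U(E,x)|]\cdot A$. In point 1,
give $x$ the types
\[
[b<J]\cdot A\{b/e\}\quad\text{and}\quad[b<|U(E',x)|]\cdot A\{J+b/e\},
\qquad\text{where }J=|U(E+1,x)|.
\]
In point 2, give it the type
\[
\textstyle[b<J]\cdot A\{b+\sum_{d<a}J\{d/a\}/e\},
\qquad\text{where }J=|U(F(E)_a+1,x)|.
\]
The sums are then defined. The required equivalences say that $U(E,x)$ is the
concatenation of the lists of the premises, which is~\eqref{eq:concat}.
\end{proof}

\paragraph{The Derivation}
We can now type every subterm at every symbolic time that locates it.

\begin{proposition}[Typing from a Run]\label{prop:main}
If $\Xi\vdash_\PCF u:\alpha$ and $E$ locates $(\Xi,u)$ under $\Phi$, then
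\[
\Phi;\Xi(E)\vdash_{W(E)}u:T_\alpha(E).
\]
\end{proposition}
\begin{proof}
We use induction on $u$, for all $\Xi$, $\alpha$, $\Phi$ and $E$ at once. In each
case we apply the rule of Figure~\ref{fig:rules} for the head constructor of $u$.
Its conclusion has weight $W(E)$ by~\eqref{eq:weight}. Where the rule sums
contexts, Lemma~\ref{lem:sums} makes the sum $\Xi(E)$. It remains to supply the
premises and to check the types.

\emph{Variables and numerals.} Use (Ax) or $(n)$. If $u=x$, then
$T_\alpha(E,x)\equiv T_\alpha(E)$ by (R1) and~\eqref{eq:concat}. If $u=\nb n$,
then $\nu(E)=n$.

\emph{Case $u=\suc(s)$ or $\pre(s)$.} By (R2), the induction hypothesis applies
to $s$ at $E+1$, and $\nu(E)=\nu(E+1)\pm1$. Also $\Xi(E+1)\equiv\Xi(E)$
by~\eqref{eq:concat}.

\emph{Case $u=\ifz s{s_0}{s_1}$.} By (R3), the induction hypothesis applies to
$s$ at $E+1$, with type $\Nat[\nu(E+1)]$. It applies to $s_0$ at $E'$ under
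$\Phi,\nu(E+1)\le0$, and to $s_1$ at $E'$ under $\Phi,\nu(E+1)\ge1$. Both
branches get the context $\Xi(E')$, the weight $W(E')$ and the type
$T_\alpha(E')\equiv T_\alpha(E)$, as (If) requires.

\emph{Case $u=s_0\,s_1$, with $s_1$ of type $\beta$.} By (R4), the induction
hypothesis applies to $s_0$ at $E+1$ and to $s_1$ at $E'$. The list $U(E+1)$
holds a single call, which is the return time of $E'$ and whose result appears at
the return time of $E$. So, as (App) requires,
\[
T_{\beta\Rightarrow\alpha}(E+1)\equiv
[a<1]\cdot\bigl(T_\beta(E')\multimap T_\alpha(E)\bigr).
\]

\emph{Case $u=\lambda y.s$, with $\alpha=\beta_0\Rightarrow\beta_1$.} Put
$I=|U(E)|$ and $C=U(E)_a$. Under $\Phi,a<I$, Lemma~\ref{lem:uses} shows that $C$
is a call of $\cl_E$. By (R5), the induction hypothesis applies to $s$ at $C+1$:
\[
\Phi,a<I;\ \Xi(C+1),\,y:T_{\beta_0}(C+1,y)\vdash_{W(C+1)}s:T_{\beta_1}(C+1).
\]
Again by (R5), $T_{\beta_0}(C+1,y)\equiv T_{\beta_0}(C)$ and
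$T_{\beta_1}(C+1)\equiv T_{\beta_1}(\hat C)$. Rule $(\multimap)$ therefore yields
the type $[a<I]\cdot A_\alpha(C)$, which is $T_\alpha(E)$.

\emph{Case $u=\fix y.s$.} Put $C=F(E)_b$, and instantiate (Fix) with
\[
K=|U(E)|,\qquad I=|U(C+1,y)|,\qquad
A=A_\alpha(U(C+1,y)_a),\qquad B=A_\alpha(C).
\]
The forest that defines $F(E)$ has $K$ roots, and its $b$-th node in pre-order
has $I$ children. It is thus the forest described by $H=\fc0KI$. Under $\Phi$ we
get $H=|F(E)|$ and
\begin{equation}\label{eq:forest}
F(E)_{\rt(a)}=U(E)_a\quad(a<K),\qquad
F(E)_{\ch(b,a)}=U(C+1,y)_a\quad(b<H,\ a<I).
\end{equation}
Under $\Phi,b<H$, Lemma~\ref{lem:uses} shows that $C$ is a call of $\cl_E$. By
(R6), the induction hypothesis applies to $s$ at $C+1$:
\[
\Phi,b<H;\ \Xi(C+1),\,y:[a<I]\cdot A\vdash_{W(C+1)}s:T_\alpha(C+1).
\]
Again by (R6), $T_\alpha(C+1)\equiv[a<1]\cdot A_\alpha(C')\equiv[a<1]\cdot B$, so
this is the first premise of (Fix). The variable $a$ is not free in $B$. The
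second equation of~\eqref{eq:forest} gives $B\{\ch(b,a)/b\}\equiv A$, and hence
the second premise. The first equation shows that the type
$[a<K]\cdot B\{\rt(a)/b\}$ of the conclusion is equivalent to $T_\alpha(E)$.
\end{proof}

\paragraph{Completeness for Programs and for Functions}
The two completeness theorems are the instances $E=0$ and $E=1$ of
Proposition~\ref{prop:main}.

\begin{theorem}[Completeness for Programs]\label{thm:prog}
Let $\ep$ be universal, $\vdash_\PCF t:\Nat$ and $t\Downarrow^k\nb m$. Then
$\vdash_ht:\Nat[m]$, where $h\le k$ is the number of calls in the run of $t$.
\end{theorem}
\begin{proof}
The index term $0$ locates $(\emptyset,t)$ in this run, so
$\vdash_{W(0)}t:\Nat[\nu(0)]$. Here $\nu(0)=m$, and $W(0)=h$ by
Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}[Completeness for Functions]\label{thm:fun}
Let $\ep$ be universal, $\vdash_\PCF t:\Nat\Rightarrow\Nat$ and
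$t\,\nb n\Downarrow^{k_n}\nb{m_n}$ for every $n$. Then there are index terms $I$
and $H$ in one variable $z$ such that, with no constraints and in the empty
context,
\[
\vdash_It:[b<1]\cdot(\Nat[z]\multimap\Nat[H]),
\]
and $\vDash I\{n/z\}\le k_n$ and $\vDash H\{n/z\}=m_n$ for every $n$. In fact,
$I\{n/z\}$ denotes the number of calls in the run of $t\,\nb n$.
\end{theorem}
\begin{proof}
Consider the runs of the terms $t\,\nb n$, and put $I=W(1)$ and $H=\nu(0)$. The
index term $1$ locates $(\emptyset,t)$, so
$\vdash_It:T_{\Nat\Rightarrow\Nat}(1)$. By (R4) at time $0$, the list $U(1)$
consists of one call, with argument $n$ and result $m_n$. So this type is
equivalent to the stated one. Finally $t_{0'}$ is a numeral, whence $W(1)=W(0)$,
and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Further Developments}

The proofs give a little more than the statements of~\cite{DLP}. By
Theorems~\ref{thm:sound} and~\ref{thm:prog}, the least weight of a terminating
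program is exactly its number of calls. It is attained by a derivation that uses
subsumption only for equalities.

Moreover, Theorem~\ref{thm:prog} holds for every equational program. For a single
run, the functions of Section~\ref{sec:complete}, including the two operations on
lists, matter at finitely many arguments only, and can be set to $0$ elsewhere.
Such functions are definable without universality. Indeed, the index term
$\sum_{d<1-((a-n)+(n-a))}m$ denotes $m$ when $a=n$ and $0$ otherwise. Nesting
these terms handles several arguments, and adding them gives any finite table.

\section{Conclusions}

We have proved \dl\ sound by one induction on type derivations, and relatively
complete by one induction on terms, supported by two lemmas on lists of times.
Splitting a derivation is replaced by dividing a number, joining derivations by
concatenating lists, and uniformisation is not needed at all. As in~\cite{DLP},
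the index terms that witness completeness are obtained by running the program.
Finding readable bounds for them is a separate problem, addressed in~\cite{GoT}.

\end{document}
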